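\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bch}{\mathbf{ch}\,}
\newcommand{\fd}{\mathbf{fd}\,}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}

\title{Cyclic sieving for invariant tensors\\ without canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a finite dimensional representation of a complex semisimple Lie algebra, with crystal $B$. A theorem of Westbury says that promotion on the isolated vertices of $\otimes^rB$ exhibits the cyclic sieving phenomenon, the polynomial being a fake degree obtained from the invariant tensors in $\otimes^rM$. We give a short proof which uses no canonical basis, $R$-matrix or cactus group. An explicit operator of finite order evaluates to the long cycle at $q=1$ and to promotion at $q=0$. The second evaluation comes down to comparing two coefficients of the invariant in the tensor product of an irreducible module with its dual. The calculation also corrects a sign in the original statement for some representations which are not self-dual.
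\end{abstract}

\tableofcontents

\section{Introduction}
This article compares two actions of a cyclic group, one from combinatorics and one from invariant theory. Let $M$ be a finite dimensional representation of a complex semisimple Lie algebra. The long cycle of $\fS_r$ acts on the space $N(\otimes^rM)$ of invariant tensors. The dimension of this space is the size of the set $(\otimes^rB)_\ast$ of isolated vertices in the $r$-th tensor power of the crystal $B$ of $M$. These vertices are words in the alphabet $B$, and they are permuted by \emph{promotion}, which has three steps:
\begin{itemize}
\item delete the first letter, $b$;
\item replace the remaining word by the highest vertex of its component;
\item append the lowest vertex of the component of $b$.
\end{itemize}
The main theorem of Westbury's paper \cite[\S 6.4]{W16} says that, once a sign is accounted for, the two actions have the same character. It is stated as an instance of the cyclic sieving phenomenon of Reiner, Stanton and White \cite{RSW}.

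For the vector representation of $\fsl(n)$ this is Rhoades's theorem on standard tableaux of rectangular shape, proved in \cite{Rh} with the Kazhdan--Lusztig basis. Other proofs of that case use Wronskians \cite{Pu}, global bases \cite{Ru} and, for $n\le3$, webs \cite{PPR}. Fontaine and Kamnitzer \cite{FK} treat minuscule representations by the geometric Satake correspondence. The general proof in \cite{W16} rests on Lusztig's theory of based modules and on his theorem that a cyclic shift permutes the canonical basis \cite[28.2.9]{Lu}. It identifies this permutation with promotion by means of the unitarised $R$-matrix and the comparison of two coboundary structures in \cite{KT}.

The work closest to ours is Westbury's later paper \cite{W19}. He observes there that it is enough to find a matrix of finite order, depending on $q$, which gives the long cycle at $q=1$ and promotion at $q=0$. He constructs one for rectangular tableaux from the seminormal representations of the Hecke algebra. For a general representation he isolates the evaluation at $q=0$ as the step that depends on based modules, and he asks for a self-contained proof \cite[\S 5]{W19}.

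We follow this strategy and supply that step, in Proposition~\ref{prop:zero}. Split $\otimes^rM$ into its first factor and the rest, and decompose each of the two into irreducibles. An isolated vertex then belongs to the product of an irreducible with its dual. This product has only one invariant up to scale, so a single scalar has to be computed. No basis permuted by the long cycle is needed, and the bases used at $q=0$ and at $q=1$ need not be related. From the theory of quantum groups we take only complete reducibility, the classical limit, and Kashiwara's theorems on the existence, tensor product and uniqueness of crystal bases. These also underlie \cite{W16}, and none of them concerns permuting tensor factors.

Our operator is the rotation of \cite{W16}, written as a formula. A twisted flip of this kind, and the passage from the highest to the lowest weight through extremal vectors, go back to \cite[Chapter 28]{Lu}, where they are applied to canonical bases. The sign we obtain is the one found in \cite{FK} for minuscule representations. It differs from the sign printed in \cite{W16} in one family of cases, where the printed statement can fail; see \S\ref{sec:sign}.

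Throughout, $\fg$ is a complex semisimple Lie algebra with simple roots $\alpha_i$, and $w_0$ is the longest element of its Weyl group. The invariant form is scaled so that each $d_i=(\alpha_i,\alpha_i)/2$ is a positive integer. The sums of the positive roots and of the positive coroots are $2\rho$ and $2\rho^\vee$, so
\begin{equation}\label{eq:rho}
(\alpha_i,\rho)=d_i,\qquad \langle\alpha_i,\rho^\vee\rangle=1,\qquad
w_0\rho=-\rho,\qquad w_0\rho^\vee=-\rho^\vee .
\end{equation}
The irreducible representation with highest weight $\lambda$ is $M(\lambda)$, and its dual has highest weight $\lambda^*=-w_0\lambda$. Symmetric functions are written as in \cite{St}. We fix $r\ge1$, the case $r=0$ being trivial.

\section{Cyclic sieving}
Let $\zeta=\exp(2\pi\sqrt{-1}/r)$. Let $c$ be a permutation of a finite set $X$ and let $P(z)$ be a polynomial. The triple $(X,c,P)$ \emph{exhibits the cyclic sieving phenomenon} if $c^r=1$ and $|\Fix(c^k)|=P(\zeta^k)$ for all $k$.

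The \emph{Frobenius character} of a representation $U$ of $\fS_r$, and the \emph{fake degree} of a homogeneous symmetric function $f$ of degree $r$, are
\[
\bch U=\frac1{r!}\sum_{\sigma\in\fS_r}\tr(\sigma|U)\,p_{\nu(\sigma)},\qquad
\fd f=f(1,z,z^2,\dotsc)\prod_{j=1}^r(1-z^j),
\]
where $\nu(\sigma)$ is the cycle type. The fake degree is a polynomial: $\fd s_\nu$ is the generating function for the major index on standard tableaux of shape $\nu$ \cite[7.19.11]{St}. The next lemma is classical \cite{Sp,KW}, and we include the usual calculation with power sums.

\begin{lemma}\label{lem:fd}
Let $\gamma\in\fS_r$ be an $r$-cycle. Then $(\fd\bch U)(\zeta^k)=\tr(\gamma^k|U)$ for all $k$.
\end{lemma}

\begin{proof}
Let $\zeta^k$ have order $d$ and put $m=r/d$, so that $\gamma^k$ has cycle type $(d^m)$. Consider
\[
\fd p_\nu=\frac{\prod_{j=1}^r(1-z^j)}{\prod_i(1-z^{\nu_i})}
\]
at $z=\zeta^k$. The numerator vanishes to order $m$. The order of vanishing of the denominator is the number of parts of $\nu$ divisible by $d$. So the value is $0$ unless $\nu=(d^m)$, and then it is
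\[
m!\,\Bigl(\prod_{j=1}^{d-1}(1-\zeta^{kj})\Bigr)^m=m!\,d^m .
\]
The lemma follows because there are $r!/(m!\,d^m)$ permutations of type $(d^m)$.
\end{proof}

\section{Invariant tensors}\label{sec:inv}
Call a weight $\mu$ \emph{even} or \emph{odd} according to the parity of $\langle\mu,2\rho^\vee\rangle$. Roots are even, so a finite dimensional representation $M$ of $\fg$ is the direct sum of an even and an odd subrepresentation. We let $\fS_r$ act on $\otimes^rM$ with the sign rule for super vector spaces: exchanging two adjacent factors introduces a minus sign when both are odd. This \emph{signed action} commutes with $\fg$, so it preserves $N(\otimes^rM)$. Define
\begin{equation}\label{eq:P}
P=\fd\bch N(\otimes^rM)\qquad\text{for the signed action.}
\end{equation}

If $M=M(\lambda)$ then all weights have the parity of $\lambda$. Let $\chi_r$ be the Frobenius character of the ordinary action of $\fS_r$ on $N(\otimes^rM)$, and let $\omega$ be the involution on symmetric functions given by tensoring with the sign representation. Then \eqref{eq:P} reads
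\begin{equation}\label{eq:Pirr}
P=\begin{cases}\fd\chi_r&\text{if $\lambda$ is even,}\\
\fd\omega\chi_r&\text{if $\lambda$ is odd.}\end{cases}
\end{equation}

Let $\gamma$ be the long cycle which moves the first factor to the end. Suppose $v\in M$ has weight $\mu$ and $u\in\otimes^{r-1}M$ has weight $-\mu$. They have the same parity, so the signed action is
\begin{equation}\label{eq:gamma}
\gamma(v\otimes u)=(-1)^{\langle\mu,2\rho^\vee\rangle}\,u\otimes v .
\end{equation}

\section{Quantum groups}
\subsection{Modules}
Let $U_q(\fg)$ be the quantised enveloping algebra over $\bC(q)$, with generators $E_i,F_i,K_i^{\pm1}$. Put $q_i=q^{d_i}$ and let $F_i^{(n)}=F_i^n/[n]_{q_i}!$ be the divided powers. A \emph{module} will mean a finite dimensional module $V=\bigoplus_\mu V_\mu$, graded by weights, with $K_i$ acting on $V_\mu$ by $q^{(\mu,\alpha_i)}$. We use the coproduct of \cite{HK}, for which
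\begin{equation}\label{eq:cop}
\Delta(F_i)=F_i\otimes1+K_i\otimes F_i,\qquad
\Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i .
\end{equation}
We need two standard facts \cite[\S\S 3.4, 3.5]{HK}.
\begin{description}
\item[(Q1)] Every module is a direct sum of irreducible highest weight modules $V(\lambda)$, and $V(\lambda)$ has the same character as $M(\lambda)$.
\item[(Q2)] $V(\lambda)$ has a basis of weight vectors in which the matrices of the $F_i$ are regular at $q=1$. They evaluate there to the matrices of the Chevalley generators $f_i\in\fg$ in a basis of $M(\lambda)$ with the same weights.
\end{description}
Let $N(V)$ be the sum of the trivial submodules of $V$. By complete reducibility it consists of the vectors of weight zero killed by every $F_i$, and the same holds for $\fg$ with the $f_i$. By (Q1), tensor product multiplicities are the same as for $\fg$. In particular $N(V(\lambda^*)\otimes V(\lambda))$ has dimension one.

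\subsection{Rotation}
For a weight $\mu$ put
\[
\theta(\mu)=(-1)^{\langle\mu,2\rho^\vee\rangle}\,q^{(\mu,2\rho)} .
\]
Then $\theta(\mu+\mu')=\theta(\mu)\theta(\mu')$. By \eqref{eq:rho} we have $\theta(\alpha_i)=q^{(\alpha_i,\alpha_i)}$ and $\theta(w_0\mu)=\theta(\mu)^{-1}$.

\begin{defn}
For modules $V$ and $V'$, \emph{rotation} is the linear map $C\colon V\otimes V'\to V'\otimes V$ given by
\[
C(v\otimes u)=\theta(\mu)\,u\otimes v\qquad(v\in V_\mu,\ u\in V').
\]
Taking $V'=\otimes^{r-1}V$ gives an operator $C$ on $\otimes^rV$.
\end{defn}

\begin{lemma}\label{lem:rot}
Rotation maps $N(V\otimes V')$ into $N(V'\otimes V)$. On $N(\otimes^rV)$ it satisfies $C^r=1$.
\end{lemma}

\begin{proof}
For $v\in V_\mu$ and $u\in V'_{-\mu}$, formula \eqref{eq:cop} gives
\begin{align*}
CF_i(v\otimes u)&=\theta(\mu)\bigl(q^{(\mu,\alpha_i)}F_iu\otimes v+q^{-(\alpha_i,\alpha_i)}u\otimes F_iv\bigr),\\
F_iC(v\otimes u)&=\theta(\mu)\bigl(F_iu\otimes v+q^{-(\mu,\alpha_i)}u\otimes F_iv\bigr).
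\end{align*}
So $CF_i=(1\otimes K_i)F_iC$ in weight zero, which proves the first claim. The operator $C^r$ multiplies a tensor of total weight $\mu$ by $\theta(\mu)$, and $\theta(0)=1$.
\end{proof}

The \emph{quantisation} of $M=\bigoplus_jM(\lambda_j)$ is the module $V=\bigoplus_jV(\lambda_j)$.

\begin{prop}\label{prop:one}
Let $V$ be the quantisation of $M$. In some basis of $N(\otimes^rV)$ the matrix of $C$ is regular at $q=1$ and evaluates there to a matrix for the signed action of $\gamma$ on $N(\otimes^rM)$.
\end{prop}

\begin{proof}
Let $A_1\subset\bC(q)$ be the principal ideal domain of functions regular at $1$. Let $T\subset\otimes^rV$ be the $A_1$-span of the tensor products of the basis vectors from (Q2). The operators $F_i$ and $C$ preserve $T$. On $T/(q-1)T=\otimes^rM$ the operator $F_i$ becomes $f_i$, by \eqref{eq:cop}. In weight zero $C$ becomes $\gamma$, by \eqref{eq:gamma}.

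The submodule $T\cap N(\otimes^rV)$ is stable under $C$. It is a direct summand of $T$ because the quotient is torsion free. Hence an $A_1$-basis of it evaluates at $q=1$ to a linearly independent family. These vectors have weight zero and are killed by the $f_i$. Their number is $\dim N(\otimes^rV)=\dim N(\otimes^rM)$, so they form a basis of $N(\otimes^rM)$.
\end{proof}

\section{Crystals}
\subsection{Crystal bases}
Let $A\subset\bC(q)$ be the ring of functions regular at $0$. The Kashiwara operators $\te_i,\tf_i$ on a module move one step up and down the strings $v,F_iv,F_i^{(2)}v,\dotsc$, where $v$ is a weight vector with $E_iv=0$. In particular
\begin{equation}\label{eq:kash}
\tf_i^{\,n}v=F_i^{(n)}v\qquad\text{if }E_iv=0 .
\end{equation}
A \emph{crystal basis} $(L,B)$ of $V$ consists of an $A$-lattice $L=\bigoplus_\mu L_\mu$ in $V$ and a basis $B$ of $L/qL$ made of weight vectors. Both $L$ and $B\cup\{0\}$ are required to be stable under the Kashiwara operators, and $\tf_ib=b'$ is required to be equivalent to $\te_ib'=b$ for $b,b'\in B$. The pairs $(b,\tf_ib)$ are the edges of a graph on $B$, the \emph{crystal} of $V$. The crystal of $M$ is by definition the crystal of its quantisation.

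We say that $v$ \emph{lifts} $b$ if $v\in L$ and $v$ reduces to $b$ modulo $qL$. Let $\varepsilon_i(b)$ and $\phi_i(b)$ be the numbers of times that $\te_i$ and $\tf_i$ can be applied to $b$ without giving $0$. Then $\phi_i(b)-\varepsilon_i(b)=\langle\wt(b),\alpha_i^\vee\rangle$. A vertex is \emph{highest} if all $\varepsilon_i$ vanish and \emph{lowest} if all $\phi_i$ vanish.

We use the following results of Kashiwara \cite[Theorems 1--3]{Ka}; see also \cite[Chapters 4, 5]{HK}.
\begin{description}
\item[(K1)] Every module has a crystal basis. The crystal of $V(\lambda)$ is connected. It has one highest vertex, of weight $\lambda$, and one lowest vertex, of weight $w_0\lambda$.
\item[(K2)] If $(L,B)$ and $(L',B')$ are crystal bases of $V$ and $V'$, then $(L\otimes L',B\otimes B')$ is a crystal basis of $V\otimes V'$. Here $\te_i(b\otimes b')$ is $\te_ib\otimes b'$ if $\phi_i(b)\ge\varepsilon_i(b')$, and is $b\otimes\te_ib'$ otherwise.
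\item[(K3)] For any crystal basis $(L,B)$ of $V$ there is a decomposition $V=\bigoplus_j V_j$ into irreducible modules, with crystal bases $(L_j,B_j)$, such that $L=\bigoplus_j L_j$ and $B=\coprod_j B_j$.
\end{description}
Write $B_\ast$ for the set of isolated vertices. They are the highest vertices of weight zero, and they correspond to the trivial summands in (K3). Thus $|B_\ast|=\dim N(V)$, and every isolated vertex has an invariant lift.

\subsection{Promotion}
Let $V$ and $V'$ have crystal bases $(L,B)$ and $(L',B')$. By (K2), $b\otimes b'$ is highest exactly when $\varepsilon_i(b)=0$ and $\varepsilon_i(b')\le\phi_i(b)$ for all $i$. If $\varepsilon_i(b)=0$ and the total weight is zero, then $\phi_i(b)=\varepsilon_i(b')-\phi_i(b')$, so the inequality says that $\phi_i(b')=0$. Therefore
\begin{equation}\label{eq:iso}
(B\otimes B')_\ast=\{\,b\otimes b' : b\text{ is highest},\ b'\text{ is lowest},\ \wt(b)+\wt(b')=0\,\}.
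\end{equation}

\begin{defn}
\emph{Promotion} is the map $c\colon(B\otimes B')_\ast\to(B'\otimes B)_\ast$ given by
\[
c(b_+\otimes b'_-)=b'_+\otimes b_- ,
\]
where $b_-$ is the lowest vertex in the component of $b_+$, and $b'_+$ is the highest vertex in the component of $b'_-$.
\end{defn}

If $b_+$ has weight $\lambda$, then $b'_+$ and $b_-$ have weights $-w_0\lambda$ and $w_0\lambda$, so the image is isolated by \eqref{eq:iso}. The same rule with $B$ and $B'$ exchanged gives the inverse map. For $B'=\otimes^{r-1}B$ we get the permutation of $(\otimes^rB)_\ast$ described in the introduction.

\begin{prop}\label{prop:zero}
Every $x\in(B\otimes B')_\ast$ has an invariant lift $t$ such that $Ct$ lifts $c(x)$.
\end{prop}

\begin{proof}
Let $x=b_+\otimes b'_-$ and $\lambda=\wt(b_+)$. Decompose $V$ and $V'$ as in (K3), and keep only the summands whose crystals contain $b_+$ and $b'_-$. The formulas for $C$ and $c$ are unchanged by this restriction. So we may assume that $V=V(\lambda)$ and $V'=V(\lambda^*)$.

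\emph{Extremal vectors.} Starting from $\lambda$, keep applying simple reflections which lower the weight. This gives a chain $\lambda=\mu_0,\mu_1,\dotsc,\mu_m=w_0\lambda$ with
\[
\mu_j=\mu_{j-1}-n_j\alpha_{i_j},\qquad
n_j=\langle\mu_{j-1},\alpha_{i_j}^\vee\rangle=\langle-\mu_j,\alpha_{i_j}^\vee\rangle>0 .
\]
The weight spaces $V_{\mu_j}$ and $V'_{-\mu_j}$ are one dimensional. Choose $v_0\in V_{\mu_0}$ lifting $b_+$ and $u_m\in V'_{-\mu_m}$ lifting $b'_+$. Define $v_j\in V_{\mu_j}$ and $u_j\in V'_{-\mu_j}$ by
\begin{equation}\label{eq:ext}
v_j=F_{i_j}^{(n_j)}v_{j-1},\qquad u_{j-1}=F_{i_j}^{(n_j)}u_j .
\end{equation}
The operator $E_{i_j}$ kills $v_{j-1}$ and $u_j$, since otherwise it would produce a weight of greater length than $\lambda$. So by \eqref{eq:kash} each step in \eqref{eq:ext} is an application of $\tf_{i_j}^{\,n_j}$. A vertex of weight $\mu_{j-1}$ or $-\mu_j$ has $\phi_{i_j}\ge n_j$, so by induction every $v_j$ and $u_j$ lifts a vertex. In particular they are nonzero, $v_m$ lifts $b_-$, and $u_0$ lifts $b'_-$.

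\emph{Two coefficients.} Let $t$ be an invariant lift of $x$. Write $t=\sum_\mu t_\mu$ with $t_\mu\in V_\mu\otimes V'_{-\mu}$, and put $t_{\mu_j}=a_j\,v_j\otimes u_j$. Then $a_0\in1+qA$. By \eqref{eq:cop}, the equation $F_it=0$ says that
\[
(F_i\otimes1)\,t_\mu=-q^{(\mu-\alpha_i,\alpha_i)}\,(1\otimes F_i)\,t_{\mu-\alpha_i}\qquad\text{for all }\mu .
\]
Take $i=i_j$ and $n=n_j$, and apply this $n$ times starting from $\mu_{j-1}$. Since $F_i\otimes1$ and $1\otimes F_i$ commute, we get
\[
(F_i^n\otimes1)\,t_{\mu_{j-1}}
=\Bigl(\prod_{k=1}^n-q_i^{\,n-2k}\Bigr)(1\otimes F_i^n)\,t_{\mu_j}
=(-q_i)^{-n}(1\otimes F_i^n)\,t_{\mu_j}.
\]
Divide by $[n]_{q_i}!$ and use \eqref{eq:ext} to compare the coefficients of $v_j\otimes u_{j-1}$. This gives $a_j=(-q_{i_j})^{n_j}a_{j-1}$. Now $\sum_jn_j\alpha_{i_j}=\lambda-w_0\lambda$, so \eqref{eq:rho} gives $\sum_jn_j=\langle\lambda,2\rho^\vee\rangle$ and $\sum_jn_jd_{i_j}=(\lambda,2\rho)$. Hence
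\[
a_m=\theta(\lambda)\,a_0 .
\]

\emph{Conclusion.} The coefficient of $u_m\otimes v_m$ in $Ct$ is $\theta(w_0\lambda)\,a_m=a_0$. Let $t'$ be an invariant lift of $c(x)=b'_+\otimes b_-$. Its coefficient of $u_m\otimes v_m$ is some $a'\in1+qA$. By Lemma~\ref{lem:rot}, both $Ct$ and $t'$ lie in the one dimensional space $N(V'\otimes V)$. So $Ct=(a_0/a')\,t'$, and this lifts $c(x)$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $M$ be a finite dimensional representation of $\fg$ with crystal $B$. Let $X=(\otimes^rB)_\ast$, let $c$ be promotion, and let $P$ be the polynomial \eqref{eq:P}, which is given by \eqref{eq:Pirr} when $M$ is irreducible. Then $(X,c,P)$ exhibits the cyclic sieving phenomenon.
\end{thm}

\begin{proof}
Let $V$ be the quantisation of $M$, with crystal basis $(L,B)$. Apply Proposition~\ref{prop:zero} with $V'=\otimes^{r-1}V$ to get a lift $t_x$ of each $x\in X$. By (K3), $N(\otimes^rV)\cap\otimes^rL$ is a direct summand of $\otimes^rL$ whose reduction modulo $q$ has basis $X$. By Nakayama's lemma the $t_x$ form an $A$-basis of it. Each $Ct_x$ is invariant and lifts $c(x)$. So in this basis of $N(\otimes^rV)$ the matrix of $C$ is regular at $q=0$ and evaluates there to the permutation matrix of $c$. Since $C^r=1$, it follows that $c^r=1$.

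The trace of $C^k$ on $N(\otimes^rV)$ is a sum of $r$-th roots of unity, so it is a constant in $\bC(q)$. Evaluate it at $q=0$ using the basis $(t_x)$, and at $q=1$ using the basis of Proposition~\ref{prop:one}. With Lemma~\ref{lem:fd} this gives
\[
|\Fix(c^k)|=\tr\bigl(C^k\,\big|\,N(\otimes^rV)\bigr)
=\tr\bigl(\gamma^k\,\big|\,N(\otimes^rM)\bigr)=P(\zeta^k).\qedhere
\]
\end{proof}

\section{Examples}
\subsection{The sign}\label{sec:sign}
The statement in \cite[\S 6.4]{W16} concerns $M=M(\lambda)$, and it applies $\omega$ exactly when $M$ has an invariant symplectic form. A self-dual $M(\lambda)$ is symplectic if and only if $\lambda$ is odd \cite[Ch.~VIII, \S 7, no.~5]{Bo}. So that rule agrees with \eqref{eq:Pirr} unless $\lambda$ is odd and $\lambda\ne\lambda^*$. In this remaining case it has to be replaced by \eqref{eq:Pirr}.

\begin{ex}
Let $M$ be the vector representation of $\fsl(4)$, which is odd and not self-dual, and let $r=4$. The only invariant is the determinant, so $X$ is a single point and $\chi_4=s_{1^4}$. The polynomial $\fd\chi_4=z^6$ takes the value $-1$ at $z=\sqrt{-1}$, so it cannot count fixed points. Formula \eqref{eq:Pirr} gives $P=\fd s_4=1$.
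\end{ex}

More generally, let $\lambda$ be odd. If $r$ is odd then $X$ is empty and $\chi_r=0$. If $r$ is even then Theorem~\ref{thm:main} gives $(\fd\chi_r)(\zeta^k)=(-1)^k|\Fix(c^k)|$. So the untwisted polynomial is correct precisely when no odd power of promotion has a fixed point. In particular, Theorem~\ref{thm:main} implies the printed statement in every case in which that statement is true.

\subsection{Rectangular tableaux}
Let $M$ be the vector representation of $\fsl(n)$, which has the parity of $n-1$, and let $r=n\ell$. Then $X$ is the set of standard tableaux with $n$ rows of length $\ell$, and $c$ is jeu de taquin promotion \cite[\S\S 2.2, 2.3]{FK}. Schur--Weyl duality gives $\chi_r=s_{(\ell^n)}$. By \cite[7.21.5]{St},
\[
\fd\chi_r=z^{r(n-1)/2}H(z),\qquad H(z)=\frac{\prod_{j=1}^r(1-z^j)}{\prod_h(1-z^h)},
\]
where $h$ runs over the hook lengths of the rectangle. At $z=\zeta^k$ the power of $z$ equals $(-1)^{k(n-1)}$, which cancels the sign coming from \eqref{eq:gamma}. Hence $|\Fix(c^k)|=H(\zeta^k)$, which is the theorem of Rhoades \cite{Rh}.

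\end{document}
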